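\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fb}{\overline{F}}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Optimal waiting time asymptotics in the single server queue with non-preemptive service}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $GI/G/1$ queue with heavy-tailed services that cannot be interrupted. We determine the smallest pre-factor of the waiting time tail that any order of service can achieve, and construct disciplines that achieve it. The results cover regularly varying, lognormal and Weibull service times, which the scheduler may know exactly, in part, or not at all. For regular variation with index $-\nu<-2$, it is optimal to serve the customer with the largest value of $(\text{time waited})^{\nu-2}/(\text{expected service time})$. In the $M/G/1$ case, inserting idle time gives no improvement.

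We also analyze the optimal pre-factor in heavy traffic. If service times are known and $1<\nu<2$, it stays bounded as the load $\rho$ tends to one, whereas it grows like $1/(1-\rho)$ under service in order of arrival or in random order.
\end{abstract}

\section{Introduction}

Consider a single server queue in which a service, once started, must be completed. Which customer should be served next if long waiting times are to be as rare as possible? For heavy-tailed service times this question has been approached one discipline at a time. Let $W$ be the stationary waiting time, $B$ a service time with mean $\beta$, and $\rho<1$ the load, and put
\[
H(x)=\PP(B^{fw}>x)=\frac1\beta\int_x^\infty \PP(B>u)\,\dd u .
\]
For the classical disciplines and service times that are regularly varying with index $-\nu$, one finds
\begin{equation}\label{eq:K}
\PP(W>x)\sim K\,H(x),\qquad x\to\infty .
\end{equation}
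Under First Come First Served (FCFS), $K=\rho/(1-\rho)$; this holds in the $GI/G/1$ queue whenever $B^{fw}$ is subexponential (Pakes~\cite{Pakes}, Veraverbeke~\cite{Ver}). In the $M/G/1$ queue, non-preemptive Last Come First Served (LCFS) has $K=\rho(1-\rho)^{1-\nu}$, see Borst et al.~\cite{BBNZ}. Boxma, Foss, Lasgouttes and N\'u\~nez Queija~\cite{BFLN} analyzed Random Order of Service (ROS). For Poisson arrivals and $1<\nu<2$ they found $K=h(\rho,\nu)\rho/(1-\rho)$ with $h<1$, so ROS does better than FCFS. The function $H$ itself cannot be avoided without preemption; see Anantharam~\cite{Ana} and \cite[Theorem~2.4]{BFLN}.

The study~\cite{BFLN} was motivated by the question how far scheduling can undo the effect of heavy tails. For non-preemptive service this is the question of the smallest $K$. Its analogues, put forward by Boxma and Zwart~\cite{BZ}, have been settled in other settings. For preemptive service and regular variation this was done by Wierman and Zwart~\cite{WZ} (see also~\cite{YS}), and for several servers by Li, Harchol-Balter and Scheller-Wolf~\cite{L1,L2}. Yu and Scully~\cite{YS} found the optimal pre-factor in the light-tailed $M/G/1$ queue. To our knowledge, the non-preemptive heavy-tailed case has remained open. It differs from the preemptive case in that the tail is not formed by the large customers, but by the many ordinary customers who queue behind them. We solve this case here.

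The paper is organized as follows. We let each customer carry a label, which the scheduler can see, and write $X$ for the expected service time given the label. Known service times correspond to $X=B$, and unknown ones to $X=\beta$. Section~\ref{prelim} shows that, after one large service, every discipline behaves like a feasible solution of a deterministic transportation problem. In Section~\ref{general} we state the main result: the value $K^*$ of that problem is the minimum, over all non-idling disciplines, of
\[
\limsup_{x\to\infty}\PP(W>x)/H(x).
\]
The lower bound holds even for schedulers that know all future arrivals.

Section~\ref{rv} gives an optimal discipline for every $\nu>1$. For $\nu>2$ it suffices to serve the customer with the largest $w^{\nu-2}/X$, where $w$ is the time waited so far. With $\lambda$ the arrival rate,
\begin{equation}\label{eq:Knu}
K^*=\beta\int_0^\infty\Bigl[(1-\rho_\nu(u))^{1-\nu}-1\Bigr]\frac{\dd u}{u^2},
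\qquad
\rho_\nu(u)=\lambda\EE\Bigl[X\bigl(1-(X/u)^{\frac1{\nu-2}}\bigr)^+\Bigr].
\end{equation}
Section~\ref{gumbel} treats a class containing the lognormal and heavy-tailed Weibull distributions. There it is optimal to serve the customer with the smallest $XH(w)$, up to a modification for small $w$, and
\begin{equation}\label{eq:KG}
K^*=\beta\int_0^\infty\Bigl[\exp\bigl(\lambda\EE[X\log^+(u/X)]\bigr)-1\Bigr]\frac{\dd u}{u^2}.
\end{equation}
In Section~\ref{idle} we extend the lower bound, for Poisson arrivals, to servers that may idle. Section~\ref{heavy} concerns heavy traffic with known service times. There $K^*$ stays bounded if $\nu<2$, grows like a fractional power of $1/(1-\rho)$ if $2<\nu<(3+\sqrt5)/2$, and is of the same order as under FCFS for larger $\nu$. Appendix~\ref{app:classes} collects properties of the distributions we use, and Appendices~\ref{app:fluid} and~\ref{app:dom} contain two proofs.

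\begin{remark}
Several ideas are borrowed. The reduction to one large service time is used in~\cite{BFLN}. Turning a tail constant into the cost of a deterministic scheduling problem is the central idea of~\cite{YS}, and tracking a fluid solution is a standard device~\cite{Mag}. Our index rules have the form of Van Mieghem's generalized $c\mu$ rule~\cite{VM}, here with holding cost of order $1/H(w)$ and at fixed load. For $\nu>2$ the rule is one of Kleinrock's delay dependent disciplines~\cite{Kle}.
\end{remark}

\section{Preliminaries: Busy periods with one large service time}\label{prelim}

The inter-arrival times are positive and i.i.d., with mean $\alpha=1/\lambda$. Independently of them, the pairs $(B_n,L_n)$ of service times and labels are i.i.d. The labels take values in a Polish space, $B>0$ has distribution $F$, and $\rho=\lambda\beta<1$. The distribution of $X=\EE[B\mid L]$ is $F_X$.

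Except in Section~\ref{idle}, a \emph{discipline} is non-preemptive and non-idling. Within a busy period it selects the next customer as a measurable function of all arrival times and labels (future ones included), the service times of the customers already served, and an independent random element. The last may contain the input of earlier busy periods. A discipline is \emph{causal} if it uses no information on future arrivals. Let $\tau$ be the number of customers in a busy period, and $N_x$ the number of them who wait longer than $x$. Then $\EE\tau<\infty$ and
\[
\PP(W>x)=\EE N_x/\EE\tau .
\]

Let $R=-\log H$, with $H=1$ on $(-\infty,0]$, and let $m(x)=\beta H(x)/\Fb(x)$ be the mean excess function. We always assume one of the following.
\begin{itemize}
\item[(R)] $\Fb$ is regularly varying with index $-\nu<-1$. We write $p=\nu-1$.
\item[(G)] $B^{fw}$ is subexponential, $m$ is eventually non-decreasing, and $\Fb(x+um(x))/\Fb(x)\to\e^{-u}$ for all real $u$.
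\end{itemize}
Case (G) includes the lognormal distributions and the Weibull distributions with any shape parameter in $(0,1)$. To handle both cases together we put
\[
\begin{array}{llll}
\sigma(z)=z, & \gamma=\nu\beta, & \ell(a,t)=p\log\bigl((1+t-a)^+\bigr) & \text{in case (R)},\\[2pt]
\sigma(z)=m(z), & \gamma=\beta, & \ell(a,t)=t-a & \text{in case (G)}.
\end{array}
\]
Suppose that a service of length $z$ starts at time $0$. A customer who arrives at time $a\sigma(z)$ and enters service at time $z+t\sigma(z)$ waits $z+(t-a)\sigma(z)$. By Appendix~\ref{app:classes},
\begin{equation}\label{eq:level}
R\bigl(z+(t-a)\sigma(z)\bigr)-R(z)\to\ell(a,t),\qquad z\to\infty,
\end{equation}
locally uniformly where $\ell$ is finite.

A \emph{plan} is a measure $\Pi$ on the triples $(a,b,t)\in[0,\infty)\times(0,\infty)\times[0,\infty]$ such that
\begin{itemize}
\item[(P1)] the $(a,b)$-marginal of $\Pi$ is $\lambda\,\dd a\,F_X(\dd b)$;
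\item[(P2)] $\int b\,\ind{t\in J}\,\dd\Pi\le|J|$ for every bounded interval $J\subset[0,\infty)$;
\item[(P3)] in case (R), $t\ge a-1$ almost everywhere.
\end{itemize}
Thus a plan assigns starting times $t$ to a fluid of customers with arrival times $a$ and expected service times $b$, within the capacity of the server. We call the integral of $b$ over a set its \emph{work}. Define
\begin{equation}\label{eq:LP}
I(\Pi)=\int\e^{\ell(a,t)}\,\dd\Pi,\qquad I^*=\inf_{\text{plans}}I(\Pi),\qquad K^*=\gamma I^* .
\end{equation}
The FCFS plan, $t=\max(\rho a,a-1)$ in case (R) and $t=\rho a$ in case (G), shows that $K^*\le\rho/(1-\rho)$.

Convergence of measures will mean convergence of the integrals of bounded continuous functions that vanish for large $a$. This topology is metrizable, and integrals of non-negative lower semicontinuous functions are lower semicontinuous in it. Since $[0,\infty]$ is compact, a sequence whose $(a,b)$-marginals converge is relatively compact. It suffices to impose (P2) on relatively open intervals, so the plans form a compact set. We shall use the truncated costs
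\[
c_M(a,t)=\ind{a<M}\int_{-M}^M\e^r\ind{\ell(a,t)>r}\,\dd r,
\qquad I_M=\min_{\text{plans}}\int c_M\,\dd\Pi .
\]

\begin{lemma}\label{lem:trunc}
An optimal plan exists, and $I_M\uparrow I^*$ as $M\to\infty$.
\end{lemma}

\begin{proof}
The functions $c_M$ are lower semicontinuous and increase to $\e^\ell$. Let $\Pi$ be a limit point, as $M\to\infty$, of minimizers for $I_M$. For every $M_0$ we have $\int c_{M_0}\,\dd\Pi\le\lim I_M$. Hence $I(\Pi)\le\lim I_M\le I^*$.
\end{proof}

Fix $k$ with $\PP(\tau\ge k)>0$. The event $\{\tau\ge k\}$ depends only on the first $k-1$ service and inter-arrival times. Let $\PP_{k,z}$ be the conditional law given $\tau\ge k$ and $B_k=z$. Only the law of $(B_k,L_k)$ depends on $z$, so we realize all these laws on one probability space, with the same remaining input.

Under $\PP_{k,z}$ we measure time from the arrival of the large customer, and renumber the later customers $j=1,2,\dots$. Customer $j$ arrives at $T_j$ and enters service at $S_j$; by convention, $S_j=T_j$ if $j$ is not in the busy period. With $\sigma=\sigma(z)$, put
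\[
a_j=\frac{T_j}{\sigma},\qquad t_j=\frac{(S_j-z)^+}{\sigma},\qquad
\Pi_z=\frac1\sigma\sum_{j\ge1}\delta_{(a_j,X_j,t_j)} .
\]
If $V$ is the work found by the large customer, its service starts no later than
\[
\zeta=\inf\Bigl\{v\ge0:\ V+\sum_{j:\,T_j\le v}B_j\le v\Bigr\}.
\]
This time is finite and does not depend on $z$. Customers arriving after $\zeta$ have $S_j\ge z$. By the strong law, the end $Z$ of the busy period satisfies $Z/z\to v_*:=1/(1-\rho)$.

\begin{prop}\label{prop:fluid}
Fix a discipline and $k$. Every sequence $z\to\infty$ has a subsequence along which, almost surely, $(\Pi_z)$ is relatively compact and all its limit points are plans.
\end{prop}

\begin{proof}
See Appendix~\ref{app:fluid}.
\end{proof}

Apart from a number of customers that is bounded in $z$, those in the busy period wait $W_j=z+(t_j-a_j)\sigma$. Those outside it have $\ell=-\infty$ in case (R), and $a_j\ge z/\sigma\to\infty$ in case (G). So if $\Pi_z\to\Pi$ and $R(x)-R(z)\to r$, then \eqref{eq:level} and the portmanteau theorem give, for every $A<\infty$,
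\begin{equation}\label{eq:count}
\liminf\frac{N_x}{\sigma}\ge\Pi(\ell>r),\qquad
\limsup\frac{\#\{j:\ a_j\le A,\ S_j-T_j>x\}}{\sigma}\le\Pi(\ell\ge r).
\end{equation}

The next lemma converts such statements into tail asymptotics. Non-negative random variables $Y_x$ have the \emph{lower profile} $y(\cdot)\ge0$ if, for every $k$, almost every $r$ and every $y'<y(r)$,
\[
\PP_{k,z}\bigl(Y_x>y'\sigma(z)\bigr)\to1\qquad\text{as } x,z\to\infty,\ R(x)-R(z)\to r .
\]
\emph{Upper profiles} are defined by reversing the two strict inequalities.

\begin{lemma}\label{lem:profile}
{\rm(i)} If $Y_x$ has lower profile $y$, then
\[
\liminf_{x\to\infty}\frac{\EE Y_x}{\EE\tau\,H(x)}\ge\gamma\int_{-\infty}^\infty\e^ry(r)\,\dd r .
\]
{\rm(ii)} Let $0\le Y_x\le D_x$. Suppose that $Y_x$ has upper profile $y$, that $D_x$ has lower profile $d$, and that $\EE D_x/(\EE\tau H(x))\to\gamma\int\e^rd(r)\,\dd r<\infty$. Then
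\[
\limsup_{x\to\infty}\frac{\EE Y_x}{\EE\tau\,H(x)}\le\gamma\int_{-\infty}^\infty\e^ry(r)\,\dd r .
\]
\end{lemma}

\begin{proof}
Let $J_x=\{z:|R(x)-R(z)|<M\}$, and let $E_{k,x}$ be the event that none of the first $k-1$ service times lies in $J_x$. Splitting according to the first service time in $J_x$, we get
\[
\frac{\EE Y_x}{H(x)}\ge\sum_{k\le k_0}\PP(\tau\ge k)\int_{J_x}
\EE_{k,z}\Bigl[\frac{Y_x}{\sigma(z)};E_{k,x}\Bigr]\frac{\sigma(z)F(\dd z)}{H(x)} .
\]
In the variable $r=R(x)-R(z)$, the last measure converges to $\gamma\e^r\dd r$ on bounded intervals (Appendix~\ref{app:classes}). Also $\PP_{k,z}(E_{k,x})\to1$. By Skorokhod's representation and Fatou's lemma, each integral has lower limit at least $\gamma\int_{-M}^M\e^ry(r)\,\dd r$. Letting $k_0,M\to\infty$ proves (i). For (ii), apply (i) to $D_x-Y_x$, which has lower profile $(d-y)^+$, and subtract.
\end{proof}

\section{General non-preemptive disciplines}\label{general}

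For exact attainment of the bound in case (G) we use a condition on the labels:
\begin{equation}\label{eq:C}
\text{there are $\delta,c_0>0$ such that $B\le c_0X$ almost surely on $\{X<\delta\}$.}
\end{equation}
It holds when service times are known. It also holds when $X$ is bounded away from zero, in particular when there are finitely many labels. Our main result reads as follows.

\begin{theorem}\label{thm:main}
In the $GI/G/1$ queue under {\rm(R)} or {\rm(G)}, every discipline satisfies
\begin{equation}\label{eq:lower}
\limsup_{x\to\infty}\frac{\PP(W>x)}{\PP(B^{fw}>x)}\ge K^* .
\end{equation}
Under {\rm(R)}, and under {\rm(G)} with \eqref{eq:C}, there is a causal discipline for which
\begin{equation}\label{eq:attain}
\PP(W>x)\sim K^*\,\PP(B^{fw}>x),\qquad x\to\infty .
\end{equation}
Under {\rm(G)} without \eqref{eq:C}, there are causal disciplines satisfying \eqref{eq:K} with $K$ arbitrarily close to $K^*$.
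\end{theorem}

\begin{proof}
The disciplines are constructed in Sections~\ref{rv} and~\ref{gumbel}. Here we prove \eqref{eq:lower}. Call its left-hand side $K$, and suppose $K<\infty$. Fix $M>0$ and $M'>2M$. Define $x_u$ by $R(x_u)=R(x)+u$, and put $Y_x=\int_0^{M'}\e^uN_{x_u}\,\dd u$. Then
\begin{equation}\label{eq:avg}
\frac{\EE Y_x}{\EE\tau\,H(x)}=\int_0^{M'}\frac{\PP(W>x_u)}{H(x_u)}\,\dd u\le M'K+o(1).
\end{equation}
Let $R(x)-R(z)\to r\in(M-M',-M)$. Along any sequence on which $\Pi_z$ converges to a plan $\Pi$, \eqref{eq:count} and Fatou's lemma give
\[
\liminf\frac{Y_x}{\sigma}\ge\e^{-r}\int_r^{r+M'}\e^u\,\Pi(\ell>u)\,\dd u\ge\e^{-r}I_M .
\]
By Proposition~\ref{prop:fluid}, $Y_x$ therefore has the lower profile $\e^{-r}I_M\ind{M-M'<r<-M}$. Lemma~\ref{lem:profile}(i) yields $M'K\ge\gamma(M'-2M)I_M$. Let $M'\to\infty$, then $M\to\infty$, and use Lemma~\ref{lem:trunc}.
\end{proof}

The proof explains the cost in \eqref{eq:LP}. The customers behind one large service contribute to $\PP(W>x)$ for a whole range of levels $x$, and one order of service has to serve for all of them. Averaging over the levels charges a waiting time $w$ in proportion to $1/H(w)$.

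\begin{remark}
The averaging is also the reason for the upper limit in \eqref{eq:lower}. We make no claim about the lower limit, since a discipline may be tuned to a sparse sequence of levels. Among the disciplines for which $\PP(W>x)/H(x)$ has a limit in $[0,\infty]$, those satisfying \eqref{eq:attain} are strongly tail-optimal in the sense of~\cite{BZ}.
\end{remark}

\section{Regularly varying service time distributions}\label{rv}

In this section we assume (R). We use the following result of Boxma et al.\ \cite[Proposition~2.2]{BFLN} on the residual busy period $Z^{rp}$ seen by an arriving customer:
\begin{equation}\label{eq:Zrp}
\PP(Z^{rp}>x)\sim\frac{\rho}{1-\rho}H((1-\rho)x)\sim\rho\,v_*^\nu H(x).
\end{equation}
We first show that a discipline is optimal as soon as it gives priority to customers who are behind an optimal plan.

\begin{lemma}\label{lem:target}
Let $\Pi^*$ be an optimal plan. Suppose that, for each $k$, the customers $j\ge1$ can be given targets $\theta_j\in[0,\infty]$ under $\PP_{k,z}$ such that, as $z\to\infty$:
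\begin{itemize}
\item[\rm(a)] $z^{-1}\sum_j\delta_{(a_j,X_j,\theta_j)}\to\Pi^*$ in probability;
\item[\rm(b)] with probability tending to one, no customer $j$ is started after the large service while a customer $i$ with $\theta_i<t_j<\theta_j$ is waiting.
\end{itemize}
Then \eqref{eq:attain} holds.
\end{lemma}

\begin{proof}
Pass to a subsequence along which, almost surely, the conclusion of Proposition~\ref{prop:fluid} and the convergence in (a) hold, and the event in (b) occurs eventually. Let $Q$ be a limit point of $z^{-1}\sum_j\delta_{(a_j,X_j,t_j,\theta_j)}$. Its $(a,b,t)$-marginal is a plan, and its $(a,b,\theta)$-marginal is $\Pi^*$. On $\{a>v_*\}$ we have $t=a-1\le\theta$. The set $\{a<v_*\}$ has work $\rho v_*=v_*-1$, and on it $t\le v_*-1$. Hence (P2) holds with equality for $t$ on $[0,v_*-1]$.

We claim that $t\le\theta$ almost everywhere. If not, $Q(\theta<u<t)>0$ for some $u\in(0,v_*-1)$. Let $u_0\le u$ be the essential supremum of $t$ on $\{t<u<\theta\}$, with $u_0=0$ if that set is null. Then
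\begin{equation}\label{eq:null}
Q(\theta<u_0<t)=0 .
\end{equation}
Indeed, since $\theta\ge a-1$, there would otherwise be an $\eps>0$ such that both open sets
\[
\{\max(a-1,\theta)<u_0-\eps,\ t>u_0+\eps\},\qquad \{|t-u_0|<\eps,\ t<u<\theta\}
\]
have positive mass. For large $z$ they contain customers $i$ and $j$, respectively. When $j$ starts, the large service is over and $i$ is waiting, which contradicts (b).

Now $\{u_0<t<u\}$ has work $u-u_0$, and the disjoint set $\{\theta<u<t\}$ has positive work. By \eqref{eq:null} and the choice of $u_0$, both lie in $\{u_0\le\theta\le u\}$ up to null sets. This violates (P2) for $\Pi^*$, and the claim follows. The cost is strictly increasing in $t$ and $\Pi^*$ is optimal, so $t=\theta$ almost everywhere. Thus $\Pi_z\to\Pi^*$ in probability.

By \eqref{eq:count}, $\Pi^*(\ell>r)$ is both a lower and an upper profile of $N_x$, and $\gamma\int\e^r\,\Pi^*(\ell>r)\,\dd r=K^*$. Let $D_x\ge N_x$ count the customers of the busy period, other than the first, who arrive more than $x$ time units before its end. It has lower profile $d(r)=\lambda(v_*-\e^{r/p})^+$, and $\gamma\int\e^rd(r)\,\dd r=\rho v_*^\nu$. By \eqref{eq:Zrp}, this is the limit of $\EE D_x/(\EE\tau H(x))$. Both parts of Lemma~\ref{lem:profile} now apply.
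\end{proof}

\begin{proof}[Proof of \eqref{eq:attain} under {\rm(R)}]
By disintegration there is a measurable function $\Theta$ such that $\Pi^*$ is the image of $\lambda\,\dd a\,F_X(\dd b)\,\dd y$, $y\in[0,1]$, under $(a,b,y)\mapsto(a,b,\Theta(a,b,y))$. Give every customer two independent uniform variables $U,U'$, and use the following causal discipline. At a service completion, find the customer with the longest completed service in the current busy period, and let $z$ be the length of that service. The $j$-th arrival after this customer gets the target
\[
\theta_j=\Theta(a_j',X_j,U_j'),\qquad a_j'=\alpha(j-U_j)/z,
\]
and earlier arrivals get target $0$. Serve the waiting customer with the smallest target. All ties are broken by order of arrival.

Under $\PP_{k,z}$ the other service times in the busy period are $o(z)$, so (b) holds. The measure $z^{-1}\sum_j\delta_{(a'_j,X_j,\theta_j)}$ has mean exactly $\Pi^*$. Its atoms are independent, so its integral against a test function has variance $O(1/z)$. Finally, $a_j-a_j'\to0$ uniformly over $j=O(z)$. This gives (a).
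\end{proof}

For $\nu>2$ the transportation problem can be solved explicitly. The resulting rule needs neither the load nor any distribution beyond the index $\nu$.

\begin{theorem}\label{thm:index}
Let $\nu>2$. Then $K^*$ is given by \eqref{eq:Knu}, and \eqref{eq:attain} holds for the discipline that serves a customer with the largest value of $w^{\nu-2}/X$, where $w$ is the time waited.
\end{theorem}

\begin{proof}
For any plan,
\begin{equation}\label{eq:rate}
I(\Pi)=\int_0^\infty\kappa(v)\,\dd v,\qquad
\kappa(v)=\int p(v-a)^{p-1}\ind{a<v<1+t}\,\dd\Pi .
\end{equation}
For $v<1$ we have $\kappa(v)=\lambda v^p$. For $1<v<v_*$, the fluid waiting at time $v$ is a part of $\lambda\,\dd a\,F_X(\dd b)$ on $\{a<v\}$, and by (P2) its work is at least $1-(1-\rho)v$. Under these two constraints, $\kappa(v)$ is smallest when exactly this amount of work waits, and it consists of the fluid with the smallest ratio $(v-a)^{p-1}/b$. With $q=1/(p-1)$, this is the set $\{0<v-a\le(b\psi(v))^q\}$, where $\psi(v)>0$ is the unique solution of
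\begin{equation}\label{eq:psi}
\lambda\EE\bigl[X\min\{v,(X\psi(v))^q\}\bigr]=1-(1-\rho)v .
\end{equation}
The left-hand side is non-decreasing in $v$ and in $\psi$, so $\psi$ is decreasing. Put $\psi=0$ on $[v_*,\infty)$ and
\[
\theta(a,b)=\inf\{v>1:\ v-a>(b\psi(v))^q\}-1 .
\]
Since $v-a-(b\psi(v))^q$ is strictly increasing in $v$, the function $\theta$ is continuous, and the assignment $t=\theta(a,b)$ leaves the minimizing set waiting at each time $v\in(1,v_*)$. By \eqref{eq:psi} it starts work at rate $1$ until time $v_*$; after that nobody waits. It is therefore an optimal plan.

Take $\theta_j=\theta(a_j,X_j)$ in Lemma~\ref{lem:target}. Condition (a) follows from the strong law. If $\theta_i<t_j<\theta_j$ and $v=1+t_j$, then $(v-a_i)^{p-1}/X_i>\psi(v)\ge(v-a_j)^{p-1}/X_j$. So the rule prefers $i$ to $j$, which is (b).

It remains to compute the cost. With $u=v^{p-1}/\psi(v)$, equation \eqref{eq:psi} becomes $v=1/(1-\rho_\nu(u))$. Using $pq=q+1$ and $\rho_\nu'(y)=\lambda qy^{-q-1}\EE[X^{q+1};X<y]$, we find
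\[
\kappa(v)=\lambda v^p\,\EE\bigl[\min(1,X/u)^{q+1}\bigr]=v^p\int_u^\infty p\,\rho_\nu'(y)\frac{\dd y}{y}.
\]
For $v<1$ this holds with $u=0$. Two applications of Fubini's theorem give
\[
\nu I^*=\int_0^\infty\frac{p\,\rho_\nu'(y)}{(1-\rho_\nu(y))^\nu}\frac{\dd y}{y}
=\int_0^\infty\bigl[(1-\rho_\nu(y))^{-p}-1\bigr]\frac{\dd y}{y^2}. \qedhere
\]
\end{proof}

\begin{corollary}\label{cor:blind}
Suppose that $X\equiv\beta$. If $\nu\le2$, then LCFS is optimal and $K^*=\rho(1-\rho)^{1-\nu}$. If $\nu>2$, then FCFS is optimal.
\end{corollary}

\begin{proof}
For $\nu>2$ the rule of Theorem~\ref{thm:index} is FCFS. For $\nu\le2$, $\kappa(v)$ in \eqref{eq:rate} is smallest when the oldest fluid waits. This is achieved for all $v$ by the plan $t=\theta(a)$, with $\theta(a)=\rho v_*(1-a)$ for $a\le1$ and $\theta(a)=a-1$ for $a>1$. Its cost is $\lambda v_*^p/\nu$. If $\theta(a_i)<t_j<\theta(a_j)$, then $a_j<1$ and $a_i>a_j$. So Lemma~\ref{lem:target} applies to LCFS.
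\end{proof}

\begin{remark}
The corollary is the counterpart for tails of Vasicek's extremal property of FCFS and LCFS~\cite{Vas}. For $\nu<2$ the cost $w^{\nu-1}$ is concave, which explains the observation in~\cite{BFLN} that ROS improves on FCFS in that range. For $\nu=3$ and known service times, the rule of Theorem~\ref{thm:index} is the classical Highest Response Ratio Next discipline.
\end{remark}

\section{Lognormal and Weibull service time distributions}\label{gumbel}

We now assume (G). Choose $x_0$ such that $m$ is non-decreasing on $[x_0,\infty)$, and put
\[
\tilde m(w)=m(\max(w,x_0)),\qquad \tilde R(w)=\int_0^w\frac{\dd u}{\tilde m(u)} .
\]
The function $\tilde R$ is concave, and $\tilde R-R$ is bounded on $[0,\infty)$ and constant beyond $x_0$.

\begin{theorem}\label{thm:gumbel}
Under {\rm(G)}, $K^*$ is given by \eqref{eq:KG}. If \eqref{eq:C} holds, then \eqref{eq:attain} holds for the discipline that serves the customer with the largest value of $\tilde R(w)-\log X$, ties being broken by order of arrival.
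\end{theorem}

The busy period now has a much heavier tail than $H$, so it cannot serve as an upper bound. We compare with FCFS instead. Let $V_n$ be the work found by the $n$-th customer of the busy period.

\begin{lemma}\label{lem:dom}
Assume \eqref{eq:C} and use the discipline of Theorem~\ref{thm:gumbel}. For every $\eps>0$ there are $M<\infty$ and integers $n_x\ge1$ such that
\[
Y_x=\#\{n:\ n+n_x\le\tau,\ W_n>x,\ V_{n+n_x}>x-Mm(x)\}
\]
satisfies $\EE N_x\le\EE Y_x+\eps H(x)$ for all large $x$.
\end{lemma}

\begin{proof}
See Appendix~\ref{app:dom}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gumbel}]
\emph{The optimal plan.} The set $\{a+\log b\le y\}$ has work $\Lambda(y)=\lambda\EE[X(y-\log X)^+]$. Hence $t=\theta(a,b):=\Lambda(a+\log b)$ defines a plan $\Pi^*$. For any plan,
\[
I(\Pi)=\lambda+\int_0^\infty\e^u\Bigl(\lambda-\int\e^{-a}\ind{t\le u}\,\dd\Pi\Bigr)\dd u .
\]
The set $\{t\le u\}$ has work at most $u$. So the inner integral is largest when that set has work $u$ and consists of the fluid with the largest $\e^{-a}/b$. The plan $\Pi^*$ achieves this for every $u$, and is therefore optimal. Its cost is
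\begin{equation}\label{eq:IG}
I^*=\lambda\EE\int_0^\infty\e^{\Lambda(a+\log X)-a}\,\dd a
=\int_{-\infty}^\infty\Lambda'(y)\e^{\Lambda(y)-y}\,\dd y
=\int_{-\infty}^\infty(\e^{\Lambda(y)}-1)\e^{-y}\,\dd y,
\end{equation}
which gives \eqref{eq:KG}.

\emph{The discipline follows the plan.} Let $\Pi$ be a limit point as in Proposition~\ref{prop:fluid}. Take a point $(a,b,t)$ of its support, and let $0<u<t$. There are customers $j=j(z)$ with $(a_j,X_j)\to(a,b)$ who wait throughout $[z,z+u\sigma]$. The customers $i\ge1$ started in that interval have total service time at least $u\sigma-\zeta-V$, and each of them is preferred to $j$. Fix $A>a$.

For those with $a_i\le A$, \eqref{eq:level} gives $a_i+\log X_i\le a+\log b+o(1)$, uniformly in $i$. By the strong law and $\EE[B\mid X]=X$, their total service time is at most $\sigma(\theta(a,b)+o(1))$.

For those with $a_i>A$, we have $X_i\le X_j\e^{-(a_i-a_j)/2}$, because $\tilde m\le2\sigma$ on $[0,z+u\sigma]$ for large $z$. If $A$ is large, then $X_i<\delta$, so that $B_i\le c_0X_i$. Their total service time is then at most $\sigma(2\lambda c_0b\,\e^{(a-A)/2}+o(1))$.

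Letting $z\to\infty$ and then $A\to\infty$ shows that $u\le\theta(a,b)$. Thus $t\le\theta(a,b)$ almost everywhere under $\Pi$, and optimality of $\Pi^*$ forces equality. Hence $\Pi_z\to\Pi^*$ in probability. By \eqref{eq:count} and Lemma~\ref{lem:profile}(i), $\liminf\PP(W>x)/H(x)\ge K^*$.

\emph{Upper bound.} The variable $Y_x$ of Lemma~\ref{lem:dom} is at most $D_x=\#\{n\le\tau:V_n>x-Mm(x)\}$. The FCFS asymptotics give $\EE D_x/(\EE\tau H(x))\to\e^M\rho/(1-\rho)$. Under $\PP_{k,z}$, customer $j$ of the busy period finds the work
\[
V+z+\sum_{1\le i<j}B_i-T_j=z-(1-\rho)\alpha j+o(j),
\]
where the error term does not depend on $z$. If $R(x)-R(z)\to r$, then $x-Mm(x)=z-(M-r+o(1))\sigma$. So $D_x$ has lower profile $d(r)=\lambda(M-r)^+/(1-\rho)$, and $\gamma\int\e^rd(r)\,\dd r=\e^M\rho/(1-\rho)$. The same formula shows that the customers counted by $Y_x$ have bounded $a_j$. By \eqref{eq:count}, $Y_x$ has upper profile $\Pi^*(\ell>r)$. Apply Lemma~\ref{lem:profile}(ii) and let $\eps\downarrow0$.
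\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
If \eqref{eq:C} fails, merge all labels with $X<\delta\le1$ into one label. The new expected service time $X^\delta\le1+X$ is bounded away from zero, so Theorem~\ref{thm:gumbel} applies to it. As $\delta\downarrow0$, we have $X^\delta\to X$, and the corresponding functions $\Lambda^\delta$ converge to $\Lambda$ locally uniformly. Moreover $\Lambda^\delta(y)\le\rho y^++\lambda$. By dominated convergence in the first expression of \eqref{eq:IG}, the pre-factors tend to $K^*$.
\end{proof}

\section{The $M/G/1$ queue with inserted idle time}\label{idle}

A server that may idle can postpone large customers, and for instance serve several of them in quick succession. We show that with Poisson arrivals nothing is gained in this way. Consider a non-preemptive schedule on the whole time axis, with finite waiting times and jointly stationary with the input. We call it causal if
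\begin{itemize}
\item[(C1)] the marked arrival process is Poisson with respect to a filtration to which the service starts, marked by their service times, are adapted;
\item[(C2)] given its label, the service time of a typical customer is independent of its waiting time and of the times and lengths of the preceding services.
\end{itemize}

\begin{theorem}\label{thm:idle}
In the $M/G/1$ queue under {\rm(R)} or {\rm(G)}, \eqref{eq:lower} holds for every stationary causal non-preemptive schedule, whether it idles or not.
\end{theorem}

\begin{proof}
We use dual variables for \eqref{eq:LP}. Each large service puts a price on the server time that follows it, and overlapping prices are combined by taking their maximum.

\emph{The price.} Fix $M>0$ and $\eps\in(0,1)$. Let $\varphi\ge0$ range over the continuous functions with compact support in $[0,\infty)$, and $\Pi$ over the compact convex set of measures satisfying (P1) and (P3). Fluid with $a\ge M$ may be given $t=\infty$ at no cost, so
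\[
I_M=\min_\Pi\sup_\varphi\Bigl\{\int_{\{a<M\}}\bigl(c_M(a,t)+b\varphi(t)\bigr)\,\dd\Pi-\int_0^\infty\varphi(t)\,\dd t\Bigr\}.
\]
The expression in braces is finite, affine in each argument and lower semicontinuous in $\Pi$. By the minimax theorem~\cite{Sion} we may exchange the minimum and the supremum. For $0<a<M$ put $g(a,b)=\min_t\{c_M(a,t)+b\varphi(t)\}$, with $t$ subject to (P3), and put $g=0$ for other $a$. We can thus choose $\varphi$ such that $\lambda\int\EE g(a,X)\,\dd a-\int\varphi>I_M-\eps$.

Let $X'=\EE[B\ind{B\le b_0}\mid L]$ and $\hat\varphi(t)=\max\{\varphi(u):u\ge0,\ |u-t|\le\eta\}$. Since $g$ is Lipschitz in $b$, we can take $b_0$ large and $\eta>0$ small so that
\begin{equation}\label{eq:dual}
\Gamma_0:=\lambda\int_0^M\EE g(a,X')\,\dd a-\int_0^\infty\hat\varphi(t)\,\dd t>I_M-2\eps .
\end{equation}

\emph{A bound for each customer.} Fix $M'>2M+2$, let $x$ be large, and with $x_u$ as in \eqref{eq:avg} put $c(w)=\int_0^{M'}\ind{w>x_u}H(x_u)^{-1}\dd u$. Call customer $k$ \emph{large} if $M+1<R(B_k)-R(x)<M'-M-1$. For such a customer, with starting time $S_k$, define
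\[
g_k(v,b)=\frac{1}{H(B_k)}\,g\Bigl(\frac{v-S_k}{\sigma(B_k)},b\Bigr),\qquad
\varphi_k(v)=\frac{\ind{v\ge S_k+B_k}}{H(B_k)}\,\varphi\Bigl(\frac{v-S_k-B_k}{\sigma(B_k)}\Bigr).
\]
Define $\hat\varphi_k$ in the same way, and let $\mu_k(v)=\lambda\int g_k(v,b)\,\PP(X'\in\dd b)$. Let $\Phi$ and $\hat\Phi$ be the maxima of $\varphi_k$ and $\hat\varphi_k$ over all large $k$.

A customer $j$ who arrives at $T_j=S_k+a\sigma(B_k)$, $a>0$, starts at $S_j=S_k+B_k+t\sigma(B_k)$ for some $t\ge0$ satisfying (P3). By \eqref{eq:level}, once $x$ is large, $\ell(a,t)>r$ implies $R(W_j)-R(B_k)>r-\eps$ for all $|r|\le M$. Hence $\e^\eps c(W_j)\ge c_M(a,t)/H(B_k)$. It follows that every customer satisfies
\[
\e^\eps c(W_j)+X_j'\,\Phi(S_j)\ge\max_kg_k(T_j,X_j').
\]
Take expectations for a typical customer, with starting time $S$. By (C1), arrivals see time averages, so
\begin{equation}\label{eq:palm}
\lambda\e^\eps\,\EE c(W)+\lambda\EE[X'\Phi(S)]\ge\EE\max_k\mu_k(0).
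\end{equation}

\emph{The capacity constraint.} Let $E$ be the event that no large customer is in service at time $0$. For large $x$, customers with $B\le b_0$ are not large, and $\Phi(S)\le\hat\Phi(v)$ for $S\le v\le S+b_0$. Services do not overlap, so (C2) and Campbell's formula give
\begin{equation}\label{eq:cap}
\lambda\EE[X'\Phi(S)]=\lambda\EE[B\ind{B\le b_0}\Phi(S)]\le\EE[\hat\Phi(0);E].
\end{equation}

\emph{Separating the large customers.} If $k$ has left by time $0$, then $\mu_k(0)\le\hat\varphi_k(0)$. In case (R) this follows by taking $t=a-1$ in the definition of $g$, since $\lambda\EE X'<1$. In case (G), $\mu_k(0)=0$ because $M\sigma(B_k)<B_k$. If $k$ has not yet started, both terms vanish. Therefore
\[
\max_k\mu_k(0)-\hat\Phi(0)\mathbf 1_E\ge\sum_k\bigl(\mu_k(0)-\hat\varphi_k(0)\bigr).
\]
Indeed, outside $E$ keep only the term of the customer in service, and on $E$ keep only a term with maximal $\hat\varphi_k(0)$. All other terms are non-positive.

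The points $(S_k,B_k)$ have intensity $\lambda\,\dd v\,F(\dd z)$. So the last sum has mean $\lambda\Gamma_0\int\sigma(z)H(z)^{-1}F(\dd z)$, where the integral is over the large sizes. By Appendix~\ref{app:classes}, the integral tends to $\gamma(M'-2M-2)$. If $K<\infty$ is the left-hand side of \eqref{eq:lower}, then $\EE c(W)\le M'K+o(1)$ as in \eqref{eq:avg}. Together with \eqref{eq:dual}--\eqref{eq:cap}, this yields
\[
\e^\eps M'K\ge\gamma(M'-2M-2)(I_M-2\eps).
\]
Let $M'\to\infty$, $\eps\downarrow0$ and $M\to\infty$, in this order.
\end{proof}

\section{Heavy-traffic behavior of the optimal pre-factor}\label{heavy}

We keep $F$ fixed and let $\rho\uparrow1$; the limit $x\to\infty$ has already been taken. The FCFS pre-factor grows like $1/(1-\rho)$. For $1<\nu<2$, that of ROS in the $M/G/1$ queue grows like $\Gamma(\nu)/(1-\rho)$ \cite[Remark~4.2]{BFLN}. Without information on service times, the best rate in that range is $(1-\rho)^{1-\nu}$, by Corollary~\ref{cor:blind}. Knowing the service times makes a much larger difference.

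\begin{theorem}\label{thm:heavy}
Let $X=B$ and $\Fb(x)\sim cx^{-\nu}$ with $c>0$, and put $\nu_0=(3+\sqrt5)/2$. As $\rho\uparrow1$:
\begin{itemize}
\item[\rm(i)] if $1<\nu<2$, then $K^*$ stays bounded;
\item[\rm(ii)] if $2<\nu<\nu_0$, then $K^*$ lies between two positive multiples of $(1-\rho)^{-\nu(\nu-2)/(\nu-1)}$;
\item[\rm(iii)] if $\nu>\nu_0$, then $(1-\rho)K^*\to\beta^{\nu-1}\big/\bigl(\EE B^{(\nu-1)/(\nu-2)}\bigr)^{\nu-2}$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) We use the plan that serves the shortest customers first. For $y\in[0,1]$ let
\[
\xi(b,y)=\lambda\EE[B;B>b]+y\lambda\EE[B;B=b].
\]
The image of $\lambda bF(\dd b)\,\dd y$ under $\xi$ is Lebesgue measure on $(0,\rho)$. Take $y$ uniform and put $1+t=\max\{a,1/(1-\rho+\xi)\}$. The work started by time $v\in[1,v_*]$ is $v(1-1/v)=v-1$, so this is a plan. It gives $K^*\le\rho\,\EE(1-\rho+\xi)^{-\nu}$. Now
\[
1-\rho+\xi(b,y)\ge\EE[B;B>b]/\beta\ge c'(1+b)^{-p},
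\]
with $c'>0$ independent of $\rho$. Since $p<1$, the moment $\EE(1+B)^{p\nu}$ is finite.

(ii), (iii) With $q=1/(p-1)$ we have $1-\rho_\nu(u)=1-\rho+\rho f(u)$, where $f(u)=\EE[B\min(1,B/u)^q]/\beta$. In \eqref{eq:Knu}, any fixed interval $(0,u_1]$ contributes $O(1)$. This is because $1-\rho_\nu(u)\ge f(u_1)$ there, and $\int_0^\infty\rho_\nu(u)u^{-2}\dd u\le\lambda$.

If $\nu<\nu_0$, then $q>p$ and $f(u)$ is of order $u^{-p}$. So $K^*$ is of the order of $\int_1^\infty(1-\rho+u^{-p})^{-p}u^{-2}\dd u$, which is of order $(1-\rho)^{1/p-p}$.

If $\nu>\nu_0$, then $q<p$ and $f(u)\sim c''u^{-q}$, with $c''=\EE B^{q+1}/\beta<\infty$. Part (iii) follows from
\[
\int_0^\infty(1-\rho+c''u^{-q})^{-p}\,\frac{\dd u}{u^2}
=\frac{(c'')^{1-p}}{1-\rho}\int_0^\infty(1+y^q)^{-1-1/q}\,\dd y=\frac{(c'')^{1-p}}{1-\rho}. \qedhere
\]
\end{proof}

\begin{remark}
For $1<\nu<2$ and informative labels we have no closed form for $K^*$; it is given by the linear program \eqref{eq:LP}. We have also not treated idling with non-Poisson arrivals, where the server could hold back a large customer until a long gap in the arrivals is likely.
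\end{remark}

\section*{Appendices}
\appendix

\section{Classes of distributions}\label{app:classes}

For the standard facts quoted in the first two items, see \cite[Section~3.3 and Appendix~A3]{EKM}.
\begin{enumerate}
\item Under (R), $H$ is regularly varying with index $-p$, and $x\Fb(x)\sim p\beta H(x)$. The first fact gives \eqref{eq:level}. The second gives $\int_{(y,\infty)}zF(\dd z)=y\Fb(y)+\beta H(y)\sim\nu\beta H(y)$.
\item Under (G), $m(x)\to\infty$, $m(x)=o(x)$, and $m(x+um(x))\sim m(x)$ locally uniformly in $u$. Since $R(x)=\int_0^x\dd u/m(u)$, this gives \eqref{eq:level}. It also shows that $m(z)F(\dd z)/H(x)$ gives the interval $(x+u_1m(x),x+u_2m(x)]$ a mass tending to $\beta(\e^{-u_1}-\e^{-u_2})$.
\item Consequently, in both cases, the image of $\sigma(z)F(\dd z)/H(x)$ under $z\mapsto r=R(x)-R(z)$ converges weakly to $\gamma\e^r\dd r$ on every bounded interval.
\item Under (G), $1/m$ is locally bounded and tends to zero. Together with \eqref{eq:level}, this shows that for all $\eta,c>0$ there is a constant $C$ with
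\begin{equation}\label{eq:Hbounds}
H(y-u)\le C\e^{\eta u}H(y)\quad(y\in\mathbb R,\ u\ge0),\qquad
H(y-c\,\tilde m(y))\le CH(y)\quad(y\ge0).
\end{equation}
\end{enumerate}

\section{Proof of Proposition~\ref{prop:fluid}}\label{app:fluid}

By the strong law, the $(a,b)$-marginal of $\Pi_z$ converges almost surely to $\lambda\,\dd a\,F_X(\dd b)$. This gives relative compactness and (P1). Property (P3) follows from $S_j\ge T_j$.

For (P2) we first replace expected by actual service times. Let
\[
\Delta_n=\sup_v\Bigl|\sum(B_j-X_j)\ind{S_j\le v}\Bigr|,
\]
where the sum is over the customers $1\le j\le n$ in the busy period. Condition on the arrival times, the labels, the independent random element, and the service times of the large customer and its predecessors. The $B_j$ are then independent, each with its conditional law given $L_j$. Every selection depends on them only through the services already completed. By induction, the unserved customers keep these conditional laws.

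Hence, for any $c>0$, the variables $\min(B_j,c)-\EE[\min(B_j,c)\mid L_j]$, taken in order of service, are martingale differences bounded by $c$. Doob's inequality gives
\[
\EE_{k,z}\Delta_n\le2c\sqrt n+2n\,\EE(B-c)^+ .
\]
So $\EE_{k,z}\Delta_n=o(n)$, uniformly in $z$. Choose the subsequence so that $\Delta_{\lceil A\sigma\rceil}/\sigma\to0$ almost surely for every integer $A$.

Fix $A$ and a bounded relatively open interval $J$. Let $J_1=J\cap[0,(Z-z)/\sigma]$ and $J_2=J\setminus J_1$. Services do not overlap, and $\max_{j\le n}B_j=o(n)$. So the customers of the busy period with $a_j<A$ and $t_j\in J$ have total service time at most $\sigma|J_1|+o(\sigma)$; the finitely many who arrive by time $\zeta$ are absorbed in the error term. By the choice of subsequence, the same bound holds for the sum of their $X_j$.

In case (G) there are no other customers with $a_j<A$ when $z$ is large. In case (R) the others have $t_j=a_j-1$, and by the strong law they add at most $\rho z|J_2|+o(z)$. By lower semicontinuity, every limit point satisfies $\int b\,\ind{a<A,\,t\in J}\,\dd\Pi\le|J|$. Now let $A\to\infty$. \qed

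\section{Proof of Lemma~\ref{lem:dom}}\label{app:dom}

Consider customer $0$ of the stationary queue, arriving at time $0$. The work $V_0$ that it finds is distributed as the FCFS waiting time, and is independent of $X_0$ and of the later input $(T_i,B_i,X_i)_{i\ge1}$. Below, $C$ denotes constants that may change from line to line, and $x\ge x_0$.

\emph{A bound for sums.} Fix $\alpha'\in(\beta,\alpha)$. Let $V'$ be the stationary FCFS waiting time for constant inter-arrival times $\alpha'$, taken independent of the $B_i$. The tails of $V_0$ and $V'$ are both asymptotic to positive multiples of $H$. So $\PP(V_0>y)\le C\,\PP(V'>y)$ and $\PP(V'>y)\le CH(y)$ for all $y$. By Lindley's recursion, $V'+\sum_{i=1}^n(B_i-\alpha')$ is stochastically smaller than $V'$. Hence
\begin{equation}\label{eq:sum}
\PP(V_0+B_1+\dots+B_n>y)\le CH(y-\alpha'n),\qquad n\ge0,\ y\in\mathbb R .
\end{equation}

\emph{The overtaking customers.} Suppose that $W_0>x$. Then $V_0+U>x$, where $U$ is the total service time of the customers $i\ge1$ started by time $x$. If such a customer starts at time $v\le x$, then the rule and the concavity of $\tilde R$ give
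\[
\log\frac{X_0}{X_i}\ge\tilde R(v)-\tilde R(v-T_i)\ge\tilde R(x)-\tilde R(x-T_i).
\]
Let $s$ be the largest number in $[0,x]$ with $\tilde R(x)-\tilde R(x-s)\le\log^+(X_0/\delta)$. Then
\begin{equation}\label{eq:s}
H(x-s)\le C(1+X_0)H(x),\qquad s\le m(x)\log^+(X_0/\delta).
\end{equation}
An overtaking customer with $T_i>s$ has $X_i\le\delta\exp(-(T_i-s)/\tilde m(x-s))<\delta$, and so $B_i\le c_0X_i$.

Put $\Xi=\sup_{i\ge0}(\alpha'i-T_i)$, with $T_0=0$. This is the maximum of a random walk with negative drift and increments bounded above, so $\EE\e^{\eta\Xi}<\infty$ for some $\eta>0$. With $n=\lceil(s+\Xi)/\alpha'\rceil$ we have $T_i-s\ge\alpha'(i-n)$ for $i>n$. Summing a geometric series, we obtain
\begin{equation}\label{eq:U}
U\le B_1+\dots+B_n+c_1\tilde m(x-s),\qquad c_1=c_0\delta/\alpha' .
\end{equation}
The numbers $s$ and $n$ are determined by $X_0$ and the arrival times. From \eqref{eq:sum}, \eqref{eq:Hbounds} and \eqref{eq:s} we conclude that
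\begin{align}
\PP(W_0>x\mid X_0,T_1,T_2,\dots)&\le CH\bigl(x-s-c_1\tilde m(x-s)-\Xi-\alpha'\bigr)\nonumber\\
&\le C(1+X_0)\e^{\eta\Xi}H(x).\label{eq:dom}
\end{align}
The factor $(1+X_0)\e^{\eta\Xi}$ is integrable and does not depend on $x$.

\emph{Comparison with the workload.} For $b_0>\delta$ let $n'=\lceil(1+\log(b_0/\delta))m(x)/\alpha'\rceil$, $n_x=n'+1$, and
\[
E_x=\{X_0>b_0\}\cup\{\Xi>m(x)\}\cup\{T_{n_x}>2\alpha n_x\}.
\]
The probabilities of the last two events tend to zero. By \eqref{eq:dom} we can choose $b_0$ such that $\PP(W_0>x,E_x)\le\eps H(x)/\EE\tau$ for all large $x$.

Outside $E_x$ we have $n\le n'$. If also $W_0>x$, then \eqref{eq:U} gives
\[
V_{n_x}\ge V_0+B_1+\dots+B_{n'}-T_{n_x}>x-c_1m(x)-2\alpha n_x\ge x-Mm(x)
\]
for a constant $M$. Moreover $T_{n_x}\le2\alpha n_x<x$ for large $x$, so customer $n_x$ arrives while customer $0$ is waiting. The two are therefore in the same busy period. Multiplying the stationary probabilities by $\EE\tau$ gives the lemma. \qed

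\end{document}
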